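# Capacity of the Backhaul-Constrained Cellular Uplink Within a Power Gap Independent of the Number of Base Stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian uplink in which $N$ multi-antenna base stations (BSs) reach a central decoder over lossless links of limited capacity. Codebooks and BS processing are unrestricted. Known approximations of its capacity deteriorate as $N$ grows. The first part of the paper treats one user with $d$ antennas. We prove that a single-letter Gaussian scheme, which combines bursty transmission, distributed Wyner-Ziv compression and partial decoding, achieves the full capacity with the same backhaul once the transmit power is multiplied by $\min\{60d,\,O(\log^2 2d)\}$. The factor does not depend on the number of BSs, their antennas, the channels, the link capacities or the SNR. For a single-antenna user it is below 18 dB. Capacity and minimum energy per bit are thereby determined within the same factor. The second part treats $K$ independent users with $d$ antennas in total. There, compression alone achieves a fraction $1-\epsilon$ of the whole capacity region, with a power factor $60dK^2/\epsilon$.

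## I. Introduction

In a coordinated cellular network, many BSs listen to a user and a central unit decodes. The backhaul limits what the BSs can report. Del Coso and Simoens [1], following Sanderovich *et al.* [2], let the BSs apply distributed Wyner-Ziv (D-WZ) compression, and optimized it for a fixed Gaussian input. The question behind that design is how much better any other design could be.

If the BSs do not know the codebooks, compression is optimal [3]. Without that restriction the capacity is unknown, and it has been approximated by comparison with the cut-set bound in two ways: *i*) *additive gaps*, linear in the network size [4] or logarithmic in $N$ [5]. These say nothing when the rate per dimension is small, as it is at the cell edge or with a wide band. *ii*) *Power gaps*, which are meaningful at every SNR. For single-antenna nodes, the polymatroidal approximation of the broadcast channel [6] gives a power factor $N$.

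That factor cannot be improved in order as long as the cut-set bound is the reference (Sec. VII). Stronger converses are known for one relay [7], [8], [9] and for two [10], [11], but they do not approximate the capacity of a large network. For the related single-antenna network with a wireless second hop, bursty amplify-and-forward is within a factor 14 of capacity for equal gains, and $O(\log^4N)$ in general [12].

This paper gives a power gap that does not depend on $N$. To our knowledge it is the first for this network.

**Summary of Contributions.** For a single user:

- Sec. II defines a Gaussian scheme in which each BS either compresses or decodes. Sec. III states that this scheme is optimal within a power factor, and collects the converse tools.
- Sec. IV proves the factor $60d$ with spatially white inputs. The order $d$ is necessary for such inputs.
- Sec. V lowers the factor to $O(\log^2 2d)$ by beamforming.

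For several users:

- Sec. VI shows that D-WZ compression alone approximates the entire capacity region.

Several ingredients are borrowed. The scheme is of the type proposed by Lee and Chung [13], and time-sharing at low SNR is familiar from [12], [14]. The converse uses an inequality of Liu and Özgür [8], auxiliary receivers as in [9], and the entropy-power argument for enhanced degraded broadcast channels [15], [16]. The main new step is to extract a burst power and a set of beams from the dual problem, so that every error term is proportional to power and no additive loss remains.

**Notation.** Logarithms are natural unless a base is shown. Gaussian vectors are zero-mean and circularly symmetric. For a matrix $H$, $\|H\|$ is the operator norm. For Hermitian $A$, $A^+$ is its positive part, and $A-x$ means $A-xI$. We write $\log^+x=\max\{\log x,0\}$, $M_{\mathcal G}=\{M_i:i\in\mathcal G\}$, $M_{1:i}=(M_1,\dots,M_i)$ and $r(\mathcal G)=\sum_{i\in\mathcal G}r_i$. Noise blocks have i.i.d. columns, and "covariance" refers to one column.

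## II. Compression and Decoding of Vector Signals

BS$_i$, $i=1,\dots,N$, observes
$$Y_i=H_iX+Z_i,\qquad Z_i\sim\mathcal{CN}(0,I),\tag{1}$$
where $X\in\mathbb C^d$ and the noises are independent. The matrices $H_i$ are fixed and known to all. BS$_i$ has a one-way link of capacity $C_i\in[0,\infty]$ to the decoder.

### A. Distributed Compression

**Proposition 1 (D-WZ coding with joint decoding [3, Theorem 1]).** Let the users' inputs $X=(X_1,\dots,X_K)$ be independent given a time-sharing variable $S$. Let BS$_i$ generate $O_i$ from $(Y_i,S)$ and private randomness. Then the rates satisfying
$$R(\mathcal T)\le\sum_{i\notin\mathcal G}\big[C_i-I(Y_i;O_i|X,S)\big]+I(X_{\mathcal T};O_{\mathcal G}|X_{\mathcal T^c},S)$$
for every nonempty set of users $\mathcal T$ and every set of BSs $\mathcal G$ are achievable.

The result is stated in [3] for finite alphabets. It extends to (1), with powers $\mathbb E|X_k|^2$, by the usual quantization argument. It may be applied to blocks of channel uses.

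### B. Compression Mixed with Decoding

**Definition 1 (Gaussian mode).** A mode consists of a covariance $Q\succeq0$, matrices $0\preceq B_i\prec I$, an ordering of the BSs, and a set $\mathcal D$ of decoding BSs. Put
$$J_{\mathcal G}=\sum_{i\in\mathcal G}H_i^\dagger B_iH_i,\qquad g(\mathcal G)=\log\det(I+QJ_{\mathcal G}),\qquad a(B)=-\log\det(I-B).$$
Let $\rho_i$ be the increase of $g$ when BS$_i$ joins the BSs that precede it. The useful rate and the overhead of BS$_i$ are
$$(r_i,a_i)=\begin{cases}\big(\rho_i,\ a(B_i)\big),& i\notin\mathcal D,\\ \big(\rho_i-a(B_i),\ 0\big),& i\in\mathcal D.\end{cases}$$

For a compressing BS, $B_i=(I+\Phi_i)^{-1}$, where $\Phi_i$ is the compression noise of [1]. The function $g$ is submodular, so $\rho(\mathcal G)\le g(\mathcal G)$.

**Proposition 2.** A single user of power $P$ can achieve
$$R_G(P)=\sup\ \sum_{i=1}^N\min\{\mathbb E r_i,\ C_i-\mathbb E a_i\},\tag{2}$$
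where the supremum is over finite mixtures of modes with $\mathbb E\operatorname{tr}Q\le P$.

*Proof:* See Appendix A.

## III. System Model

A code of length $n$ maps a uniform message to $X\in\mathbb C^{d\times n}$, with expected energy at most $nP$, $P>0$. BS$_i$ sends an arbitrary function $M_i$ of its received block, taking finitely many and at most $e^{nC_i}$ values. The decoder sees $M_{1:N}$. The capacity $\mathcal C(P)$ is the supremum of the rates achievable with vanishing error probability.

In [1] the decoder is itself a BS. This is the case of one infinite link, since that BS can send the finite table of its decisions as a function of the other indices. An aggregate backhaul constraint is covered by taking the supremum of (2) over its allocations among the links.

### A. Problem Statement

We ask how much extra power the scheme (2) needs in order to match the best code.

**Theorem 1.** For all $N$, $H_i$, $C_i$ and $P$,
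$$R_G(P)\le\mathcal C(P)\le R_G(c_dP),\qquad c_d=\min\big\{60d,\ 10^6(\log_2d+6)^2\big\}.$$
The factor $60d$ holds even if the modes are restricted to white covariances $Q=pI$.

The lower bound is Proposition 2. The upper bound follows from Lemma 1 and Theorems 2 and 3 below.

**Remark 1.** $R_G$ is concave and $R_G(0)\geq0$, so $\mathcal C(P)/c_d\le R_G(P)\le \mathcal C(P)$. The least power that supports a given rate, and hence the energy per bit, is also determined within the factor $c_d$. Changing the bandwidth only rescales $P$ and the $C_i$, so both statements hold uniformly in bandwidth.

### B. Useful Upper Bounds

Fix a code and define
$$f(\mathcal G)=\tfrac1nI(X;M_{\mathcal G}),\qquad A_i=\tfrac1nH(M_i|X).$$
Thus $A_i$ is the backhaul that BS$_i$ spends on its own noise. The bounds below use auxiliary receivers $V=X+W$, with $W$ Gaussian and independent of $(X,Z_{1:N})$. Note that $I(X;M_i|V)=H(M_i|V)-nA_i$ increases with the covariance of $W$. We drop the index $i$ in the first two bounds.

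**Upper Bound 1.** Let $0<\theta<1$, and let $W$ have covariance $\Sigma$.

(a) With the sum running over the eigenvalues $x$ of $H\Sigma H^\dagger$,
$$\tfrac1nI(X;M|V)\le\tfrac{\theta}{1-\theta}A+\sum_{x>\theta}x .$$

(b) Let $HW=W_1+W_2$, with $(W,W_1,W_2)$ jointly Gaussian and independent of $(X,Z)$, and $\operatorname{Cov}W_1\preceq\frac\theta2I$. Split $Z=Z'+Z''$ into independent parts of covariance $I/2$, and put $T=Z''-W_2$. Then
$$\tfrac1nI(X;M|V,T)\le\tfrac{\theta}{1-\theta}A,\qquad I(X;T|V)\le2\,\mathrm{mmse}(W_2|V).$$

Next, let $V_t=X+W_t$, $t\ge0$, where $W_t$ has independent increments and covariance $tI$. Let $E(t)$ be the $d\times d$ error covariance of $\mathbb E[X|V_t]$, averaged over the $n$ columns. It is nondecreasing, with $E(t)\preceq tI$ and $\operatorname{tr}E(t)\le P$.

**Upper Bound 2.** If $Y=HX+Z$, $u\le t$ and $u\|H\|^2\le1$, then
$$\tfrac1nI(V_u;Y|V_t)\le\operatorname{tr}H\,[E(t)-E(u/2)]\,H^\dagger .$$

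**Upper Bound 3.** Let $\omega_i>0$ and $\mathcal G_t=\{i:\omega_i\ge t\}$. Let $\Theta_t\succ0$ be piecewise constant on $(0,\max_i\omega_i]$, and let $V^{(i)}$ have noise covariance $\Sigma_i=\int_0^{\omega_i}\Theta_t\,dt$. Then
$$\int f(\mathcal G_t)\,dt\le P+\int\big[\operatorname{tr}\Theta_t-d-\log\det\Theta_t\big]dt+\sum_i\frac{\omega_i}{n}I(X;M_i|V^{(i)}).$$

*Proof:* See Appendix B for all three bounds.

## IV. The White-Input Case

### A. The dual problem

Give BS$_i$ a reward $\omega_i>0$ for useful rate and a price $\lambda_i>0$ for overhead. The Lagrangians of the code and of the Gaussian scheme are
$$\mathcal L=\int f(\mathcal G_t)\,dt-\sum_i\lambda_iA_i,\qquad \mathcal L_G(Q,B)=\int g(\mathcal G_t)\,dt-\sum_i\min\{\omega_i,\lambda_i\}\,a(B_i).$$

**Lemma 1.** Fix $\mu_0,c>0$. Suppose that for every network with $d$ inputs, every code and all positive weights, some $(Q,B)$ satisfies
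$$\mathcal L-\mu_0P\le\mathcal L_G(Q,B)-\mu_0\operatorname{tr}Q/c.\tag{3}$$
Then $\mathcal C(P)\le R_G(cP)$. If $Q$ is always white, white modes suffice.

*Proof:* Put $\hat r_i=\frac1nI(X;M_i|M_{1:i-1})$. The indices are independent given $X$. Hence $f$ is submodular, $\hat r(\mathcal G)\le f(\mathcal G)$, and
$$\hat r_i+A_i=\tfrac1nH(M_i|M_{1:i-1})\le C_i.\tag{4}$$
We claim that mixtures of modes satisfy, with arbitrarily small error,
$$\mathbb Er_i\ge\hat r_i,\qquad\mathbb Ea_i\le A_i,\qquad\mathbb E\operatorname{tr}Q\le cP.\tag{5}$$
Otherwise, separation gives $\omega_i,\lambda_i,\mu\ge0$ with
$$\sum_i(\omega_i\hat r_i-\lambda_iA_i)-\mu P>\sup_{\rm modes}\Big[\sum_i(\omega_ir_i-\lambda_ia_i)-\mu\operatorname{tr}Q/c\Big].$$
A small increase of $\lambda_i$ and $\mu$ preserves this inequality. So we may take them positive, and rescale all weights to get $\mu=\mu_0$. Discard the BSs with $\omega_i=0$ by setting $B_i=0$.

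The left side is at most $\mathcal L-\mu_0P$, because $\sum\omega_i\hat r_i=\int\hat r(\mathcal G_t)dt$. On the right, order the BSs by decreasing $\omega_i$ and take $\mathcal D=\{i:\lambda_i>\omega_i\}$. Then $\sum(\omega_ir_i-\lambda_ia_i)=\mathcal L_G$, which contradicts (3).

Mixing with the silent mode removes the small error in power. Now (4) and (5) give $R_G(cP)\ge\sum\hat r_i=\frac1nI(X;M_{1:N})$, and Fano's inequality completes the proof. ∎

From now on,
$$\theta_i=\frac{\lambda_i}{\lambda_i+\omega_i},\qquad\kappa_i=\omega_i\theta_i,\qquad s_i=\|H_i\|^2 .$$
Thus $\omega_i\theta_i/(1-\theta_i)=\lambda_i$. BSs with $s_i=0$ can be discarded. Since $\min\{\omega_i,\lambda_i\}\le2\kappa_i$, and $-\log(1-x)\le\frac32x$ on $[0,\frac{14}{25}]$,
$$\min\{\omega_i,\lambda_i\}\,a(B)\le3\kappa_i\operatorname{tr}B\qquad\text{for }0\preceq B\preceq\tfrac{14}{25}I.\tag{6}$$

The proofs divide the BSs into *high* and *low* ones according to $\omega_i$. The low BSs are handled by a concave program. Let $\varphi(QJ)=\sum[\log(1+x)-\frac x{1+x}]$, summed over the eigenvalues $x$ of $QJ$. This function increases with $Q$.

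**Lemma 2.** Fix $Q$ and a set of low BSs. Let $B^*$ maximize $\int g(\mathcal G_t)dt-\sum\kappa_i\operatorname{tr}B_i$ over $0\preceq B_i\preceq I$, with $B_i=0$ at the other BSs. Let $F$ be the maximum, let $J_t$ be $J_{\mathcal G_t}$ evaluated at $B^*$, and put $\Gamma_t=Q^{1/2}(I+Q^{1/2}J_tQ^{1/2})^{-1}Q^{1/2}$. Then
$$F=\int\varphi(QJ_t)\,dt+\sum_{i\ \rm low}\operatorname{tr}\Xi_i^+,\qquad\Xi_i=H_i\Big(\int_0^{\omega_i}\Gamma_t\,dt\Big)H_i^\dagger-\kappa_i .$$

*Proof:* $\Xi_i$ is the gradient with respect to $B_i$, so optimality gives $\operatorname{tr}\Xi_iB_i^*=\operatorname{tr}\Xi_i^+$. The sum of these terms is $\int\operatorname{tr}J_t\Gamma_t\,dt-\sum\kappa_i\operatorname{tr}B_i^*$. Finally, $g(\mathcal G_t)=\varphi(QJ_t)+\operatorname{tr}J_t\Gamma_t$. ∎

### B. Choice of the Burst Power

**Theorem 2.** Inequality (3) holds with $\mu_0=3/2$, $c=60d$ and a white $Q$.

*Proof:* Order the BSs so that $\omega_1\ge\dots\ge\omega_N$, and define
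$$\mathcal I_j=\{i\le j:\theta_i\le2s_i\omega_j\},\qquad T_j=\sum_{i\in\mathcal I_j}\omega_is_i .$$
Let $k$ be the first index with $T_k>\frac12$, and put $q=\omega_k$. If there is none, put $k=N+1$ and $q=0$. Call BS$_i$ high if $i<k$, and low otherwise.

Apply Lemma 2 with $Q=2qI$. Apply Upper Bound 3 with $\Theta_t=(I+2qJ_t)^{-1}$, so that its integrand equals $\varphi(QJ_t)$.

*Low BSs.* If $x>\theta_i$ then $x\le2x-\theta_i$. Also $2\omega_i\Sigma_i\preceq\int_0^{\omega_i}\Gamma_tdt$, because $\omega_i\le q$. Upper Bound 1(a) therefore gives
$$\tfrac{\omega_i}nI(X;M_i|V^{(i)})-\lambda_iA_i\le\operatorname{tr}\Xi_i^+ .$$

*High BSs.* Since $\Theta_t\preceq I$, we may replace $V^{(i)}$ by $V_{\omega_i}$. Let $t_i=\theta_i/s_i$. If $t_i\ge\omega_i$, Upper Bound 1(a) gives $\frac{\omega_i}nI(X;M_i|V_{\omega_i})\le\lambda_iA_i$. Otherwise, use
$$I(X;M_i|V_{\omega_i})\le I(V_{t_i};Y_i|V_{\omega_i})+I(X;M_i|V_{t_i}).$$
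With $m(t)=\operatorname{tr}E(t)$, Upper Bounds 2 and 1(a) give
$$\tfrac{\omega_i}nI(X;M_i|V_{\omega_i})-\lambda_iA_i\le\omega_is_i\,[m(\omega_i)-m(t_i/2)].$$
Fix $t$, and let $j$ be the last high index with $\omega_j\ge t$. Every high $i$ with $t_i/2\le t\le\omega_i$ belongs to $\mathcal I_j$, and $T_j\le\frac12$. Integrating against $dm(t)$ shows that the high BSs contribute at most $P/2$ in total. Altogether,
$$\mathcal L-\tfrac32P\le F.\tag{7}$$
If $q=0$, then $F=0$ and the silent mode satisfies (3).

*Paying for the burst.* For $i\in\mathcal I_k$ let $B_i'=u_iu_i^\dagger/(2T_k)$, where $u_i$ is a top left singular vector of $H_i$. Let $B_i'=0$ otherwise. Let $J_t'$ be $J_{\mathcal G_t}$ evaluated at $B'$, and put $x_t=2q\operatorname{tr}J_t'$. The definition of $\mathcal I_k$ gives
$$B_i'\preceq I,\qquad\sum_i\kappa_i\operatorname{tr}B_i'\le q,\qquad x_t\le1,\qquad\int x_t\,dt=q .$$
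Choose $p=25q$ and $\bar B=(8B^*+6B')/25$. Write $G=2qJ_t$ and $G'=2qJ_t'$. For the pair $(pI,\bar B)$ we have $g(\mathcal G_t)=\log\det(I+4G+3G')$, and
$$\frac{\det(I+4G+3G')}{\det(I+G)}\ge1+3\operatorname{tr}\big[(I+G)^{-1}(G+G')\big]\ge1+3\,\frac{\|G\|+x_t}{1+\|G\|}\ge1+3x_t\ge4^{x_t}.$$
By (6),
$$\mathcal L_G(pI,\bar B)\ge F+q\big(\log4-\tfrac{18}{25}\big)\ge F+\tfrac p{40}.$$
Since $p/40=\frac32\operatorname{tr}(pI)/(60d)$, this and (7) prove (3). ∎

**Remark 2.** White inputs need a factor of at least $d$, as one single-antenna BS with an infinite link shows. So Theorem 2 is tight for them up to the constant 60.

## V. The Beamforming Case

A white burst pays for all $d$ directions when perhaps only one is useful. To avoid this, we find at each dyadic power level a subspace in which a burst pays for itself. Outside these subspaces, the contribution of any code can be charged to its power. Only $O(\log 2d)$ levels need separate treatment.

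**Theorem 3.** Inequality (3) holds with $\mu_0=2$ and $c=10^6L^2$, where $L=\lceil\log_2d\rceil+5$.

*Proof:* See Appendix C.

The constant is not optimized, and it improves on $60d$ only for very large $d$. The theorem shows that the gap in decibels grows at most as $\log\log d$.

## VI. The Multiple User Scenario

Let $K$ users with independent messages have $d$ antennas in total and powers $\mathbf P=(P_1,\dots,P_K)$. Denote the capacity region by $\mathcal C(\mathbf P)$. We now use only modes with $\mathcal D=\emptyset$ and $Q=\operatorname{diag}(Q_1,\dots,Q_K)$, $Q_k=p_kI$. Let $Q_{\mathcal T}$ retain only the blocks in $\mathcal T$.

Let $\mathcal R_{WZ}(\mathbf P)$ be the closure of the set of rates for which some finite mixture with $\mathbb E\operatorname{tr}Q_k\le P_k$ satisfies
$$R(\mathcal T)\le\sum_{i\notin\mathcal G}\big[C_i-\mathbb E\,a(B_i)\big]+\mathbb E\log\det(I+Q_{\mathcal T}J_{\mathcal G})\quad\text{for all }\mathcal T\ne\emptyset\text{ and all }\mathcal G.\tag{8}$$
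This region is achievable by Proposition 1, and the BSs need not know the codebooks.

**Theorem 4.** For every network and every $0<\epsilon<1$,
$$(1-\epsilon)\,\mathcal C(\mathbf P)\subseteq\mathcal R_{WZ}\big(60dK^2\,\mathbf P/\epsilon\big).$$

*Proof:* See Appendix D.

## VII. An Example

Let $d=1$, $H_i=1$, $C_i=1/N$ and $P<1$. Then $I(X;M_{1:N})\le I(X;V_\theta)+\sum_iI(X;M_i|V_\theta)$. Write $R=\frac1nI(X;M_{1:N})$. Upper Bound 1(a) and (4) give
$$R\le\frac P\theta+\frac\theta{1-\theta}(1-R),$$
so $R\le P/\theta+\theta$. Hence $\mathcal C(P)\le2\sqrt P$ for every $N$.

At $P=1/N$ the cut-set bound equals $\log2$. It therefore overstates the rate by a factor of order $\sqrt N$, and understates the required power by a factor of order $N$.

For $P\ge N^{-2}$ the order $\sqrt P$ is attained. Transmit during a fraction $\sqrt P$ of the time, with $Q=\sqrt P$, $B_i=1/(4N\sqrt P)$, $\mathcal D=\emptyset$ and a uniformly random ordering. Then (2) gives $\sqrt P\log\frac54$.

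None of the three ingredients of the scheme can be dropped from Theorem 1:

- *Compression.* With decoding only, the rate here is at most $\log(1+P)$, because the BSs are statistically identical.
- *Bursts.* With constant $Q\le P$, a compressing BS has $r_i\le Pa_i$ and a decoding BS has $r_i\le0$. So (2) gives at most $P$.
- *Decoding.* For $N=1$ and $C_1=\log(1+P)$, the capacity is $C_1$. Compression at power $P'$ has $\mathbb Er_1\le\sqrt{P'\,\mathbb Ea_1}$, so it stays below $C_1$ for every finite $P'$.

## VIII. Conclusions

For one user, no codebook and no BS processing can save more than a factor $c_d$ in power over a bursty Gaussian scheme that compresses at some BSs and decodes at the others. This holds for any number of BSs and any link capacities. For several users, D-WZ compression has the analogous property up to a fraction $\epsilon$ of the rates. The exact capacity is not determined here, and we do not know whether the factor $\log^2 2d$ can be replaced by a constant.

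## Appendix A: Proof of Proposition 2

Fix a mode, and label the BSs in its order. If a decoding BS has $r_i\le0$, set $B_i=0$ and remove it from $\mathcal D$. By submodularity this lowers no $r_j$. So assume $r_i>0$ on $\mathcal D$.

Let $X\sim\mathcal{CN}(0,Q)$, and let $U_i$ be $B_i^{1/2}H_iX$ plus unit Gaussian noise, generated as follows.

For $i\notin\mathcal D$, the BS forms $U_i=B_i^{1/2}Y_i+(I-B_i)^{1/2}Z_i'$ with fresh unit noise $Z_i'$. Then $I(Y_i;U_i|X)=a(B_i)$.

For $i\in\mathcal D$, the noise of $U_i$ is independent of everything else. Then $I(U_i;X|Y_i)\le\log\det(I+B_i)<a(B_i)$. Since also $r_i>0$, the number $\tau_i=I(U_i;X)-a(B_i)$ satisfies
$$I(U_i;U_{1:i-1})<\tau_i<I(U_i;Y_i)\le I(U_i;X).\tag{9}$$

Pass to $n$ i.i.d. copies, keeping the same symbols. For $i\in\mathcal D$, form a list $\mathfrak C_i$ of $\ell_i=\lceil e^{n\tau_i}\rceil$ words. It holds $U_i$ at a uniformly random position, and independent words of the same law elsewhere. For $i\notin\mathcal D$ the list is empty. The collection $\mathfrak C$ will be part of the time-sharing variable.

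A compressing BS outputs $O_i=U_i$. A decoding BS outputs its estimate $O_i$ of the position. By (9) and the random coding theorem, the position is recoverable with vanishing error from $(Y_i,\mathfrak C_i)$, and also from $(X,\mathfrak C_i)$. Fano's inequality gives
$$I(Y_i;O_i|X,\mathfrak C)\le na_i+o(n),\qquad I(X;O_{\mathcal G}|\mathfrak C)\ge I(X;U_{\mathcal G}|\mathfrak C)-o(n).$$

Let $S$ be $X$ or $U_{1:i-1}$, and let $\imath$ be the information density of $(S,U_i)$. The likelihood ratio of $(S,\mathfrak C_i)$ against independence is the average of $e^{\imath(S;u)}$ over the words $u$ of the list. Jensen's inequality over the independent words yields
$$I(S;\mathfrak C_i)\le\mathbb E\log\big(1+e^{\imath(S;U_i)}/\ell_i\big)\le\big[I(S;U_i)-n\tau_i\big]^++o(n).$$
So for $i\in\mathcal D$ we have $I(X;\mathfrak C_i)\le na(B_i)+o(n)$ and $I(U_{1:i-1};\mathfrak C_i)=o(n)$.

The pairs $(U_j,\mathfrak C_j)$ are independent given $X$, and $\mathfrak C_j$ is generated from $U_j$ alone. Hence
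$$I(X;\mathfrak C|U_{1:i})=I(X;\mathfrak C_{i+1:N})-I(U_{1:i};\mathfrak C_{i+1:N}),$$
and the last term is at most $\sum_{j>i}I(U_{1:j-1};\mathfrak C_j)=o(n)$. It follows that
$$\begin{aligned}I(X;U_i|U_{1:i-1},\mathfrak C)&=n\rho_i+I(X;\mathfrak C|U_{1:i})-I(X;\mathfrak C|U_{1:i-1})\\&\ge n\rho_i-I(X;\mathfrak C_i)-o(n)\ \ge\ nr_i-o(n).\end{aligned}$$
The $U_i$ are independent given $(X,\mathfrak C)$, so submodularity gives $I(X;U_{\mathcal G}|\mathfrak C)\ge n\,r(\mathcal G)-o(n)$.

Apply Proposition 1 to these blocks, with the mode and $\mathfrak C$ as time-sharing variable. As $n\to\infty$, the achieved rate is at least $\min_{\mathcal G}\big[\sum_{i\notin\mathcal G}(C_i-\mathbb Ea_i)+\mathbb Er(\mathcal G)\big]$. This is the sum in (2). ∎

## Appendix B: Proof of the Upper Bounds

### A. Upper Bound 1

Let $G,G'$ be independent standard Gaussian vectors, and let $\psi$ take values in $[0,1]$. Borell's reverse hypercontractivity [17] implies
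$$\mathbb E\log\mathbb E\big[\psi(\sqrt\theta\,G+\sqrt{1-\theta}\,G')\,\big|\,G\big]\ge\frac{\log\mathbb E\psi(G)}{1-\theta}.$$
Let $S$, $Z_0$, $W_0$ be independent, with $Z_0$ white Gaussian and $W_0$ Gaussian of covariance at most $\theta\operatorname{Cov}Z_0$. Let $M$ be a finite-valued function of $S+Z_0$. Then, as shown in [8],
$$H(M|S+W_0)\le\frac{H(M|S)}{1-\theta}.\tag{10}$$
Indeed, add noise so that the covariance bound is an equality. Bound the left side by the cross-entropy against the law of $M(v+\sqrt{1-\theta}\,Z_0)$ at $v=S+W_0$. Then apply Borell's inequality for each value of $(S,M)$.

(a) Diagonalize $H\Sigma H^\dagger$. Let $T$ consist of the components of $Y$ with eigenvalue above $\theta$. Information through unit Gaussian noise is at most the conditional variance of the signal, so $I(X;T|V)\le n\sum_{x>\theta}x$. Given $T$, apply (10) to the remaining components. This gives $H(M|V,T)\le H(M|X,T)/(1-\theta)$. Hence $I(X;M|V,T)\le\frac\theta{1-\theta}H(M|X,T)\le\frac\theta{1-\theta}nA$. Add the two bounds.

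(b) Put $S=HX+Z''$. Then $Y=S+Z'$ and $HV+T=S+W_1$. By (10), $H(M|V,T)\le H(M|S)/(1-\theta)$. Also $H(M|S)\le H(M|X,V,T)\le nA$. This proves the first claim. The second is $I(X;T|V)\le I(W_2;T|V)\le2\,\mathrm{mmse}(W_2|V)$. ∎

### B. Upper Bound 2

We have $I(V_u;Y|V_t)=I(X;Y|V_t)-I(X;Y|V_u)$. By the I-MMSE relation [18] and the monotonicity of the MMSE, this is at most $\mathrm{mmse}(HX|V_t)-\mathrm{mmse}(HX|V_u,Y)$. The pair $(V_u,Y)$ has precision $I/u+H^\dagger H\preceq2I/u$, so it is a degraded version of $V_{u/2}$. For $u=0$ the subtracted term is zero. ∎

### C. Upper Bound 3

Order $\omega_1\ge\dots\ge\omega_N>\omega_{N+1}=0$. After adding BSs with constant indices, we may assume $\Theta_t=\Theta^{(j)}$ on $(\omega_{j+1},\omega_j]$. We have $n\int f(\mathcal G_t)dt=\sum_j\omega_jI(X;M_j|M_{1:j-1})$, and
$$I(X;M_j|M_{1:j-1})\le I(V^{(j)};M_j|M_{1:j-1})+I(X;M_j|V^{(j)}).$$
Put $h_{j,l}=\frac1nh\big(V^{(j)}/\sqrt{\omega_j}\,\big|\,M_{1:l}\big)-d\log\pi e$. The first term on the right is $n(h_{j,j-1}-h_{j,j})$.

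Lieb's form of the entropy power inequality [19] states that $h(\sqrt\alpha\,U+\sqrt{1-\alpha}\,U')\ge\alpha h(U)+(1-\alpha)h(U')$ for independent $U,U'$. With $\alpha=\omega_{j+1}/\omega_j$ it gives
$$\omega_jh_{j,j}\ge\omega_{j+1}h_{j+1,j}+(\omega_j-\omega_{j+1})\log\det\Theta^{(j)} .$$
For $j=N$ this follows by conditioning on $X$. Summing over $j$,
$$\sum_j\omega_j(h_{j,j-1}-h_{j,j})\le\omega_1h_{1,0}-\int\log\det\Theta_t\,dt .$$
The Gaussian entropy bound and $\log x\le x-1$ give $\omega_1h_{1,0}\le P+\int(\operatorname{tr}\Theta_t-d)\,dt$. ∎

## Appendix C: Proof of Theorem 3

Put $D=2^{\lceil\log_2d\rceil}$, $\Lambda=100L^2$ and $\delta_i=\theta_i/32$. A *scale* is an integer power of 2. For a number $x>0$, $\bar x$ is the smallest scale that is at least $x$.

### A. Profitable subspaces

Fix a scale $t$. In this subsection, sums run over the BSs with $\bar\omega_i\ge t$, and $B_i=0$ at the others. Define
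$$S(B)=\Lambda\sum\omega_iH_i^\dagger B_iH_i,\qquad k(B)=\frac1t\sum\kappa_i\operatorname{tr}B_i .$$
Let $B^t$ maximize $\operatorname{tr}\log^+S(B)-k(B)$ over $0\preceq B_i\preceq I$. Let $\mathcal A_t$ be the span of the eigenvectors of $S(B^t)$ with eigenvalue above 1, and put $n_t=\dim\mathcal A_t$.

Take a feasible $B$ and an orthogonal projector $\Pi$ whose range is orthogonal to $\mathcal A_t$. Let $\tau_1\ge\tau_2\ge\cdots$ be the eigenvalues of $\Pi S(B)\Pi$. For $0<\varepsilon\le\frac12$ we claim
$$\sum_j\log^+(\varepsilon\tau_j)+\varepsilon k(B^t)\le-n_t\log(1-\varepsilon)+\varepsilon k(B).\tag{11}$$

To see this, compare $B^t$ with $(1-\varepsilon)B^t+\varepsilon B$. By interlacing, $\operatorname{tr}\log^+$ of a positive semidefinite matrix is at least the log-determinant of any compression. Compress to $\mathcal A_t\oplus\mathcal P$, where $\mathcal P$ is spanned by the eigenvectors with $\varepsilon\tau_j>1$. Replace $S(B^t)$ by its part on $\mathcal A_t$, which is smaller, and take the Schur complement of the $\mathcal P$ block. The log-determinant is then at least
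$$\sum_j\log^+(\varepsilon\tau_j)+n_t\log(1-\varepsilon)+\operatorname{tr}\log^+S(B^t).$$
Optimality of $B^t$ now gives (11).

Taking $B=0$ and $\varepsilon\to0$ gives $k(B^t)\le n_t$. If $\tau_j\ge2e$, taking $\varepsilon=e/\tau_j$ gives $j\tau_j\le e(2n_t+k(B))$. Since $\sum_{j\le d}1/j\le L$,
$$\operatorname{tr}\Pi S(B)\le2e\operatorname{tr}\Pi+eL\,(2n_t+k(B)).$$
Divide by $\Lambda$ and maximize over $B$:
$$\sum\omega_i\operatorname{tr}\big(H_i\Pi H_i^\dagger-\delta_i/t\big)^+\le\frac{\operatorname{tr}\Pi+Ln_t}{18L^2}.\tag{12}$$

**Lemma 3.** Let $0\preceq\Psi\preceq tI$ have range orthogonal to $\mathcal A_t$. There are splittings $H_i=H_i'+H_i''$ with $t\|H_i'\|^2\le\delta_i$ and
$$\sum\omega_i\operatorname{tr}H_i''\Psi H_i''^\dagger\le\frac{\operatorname{tr}\Psi+Ltn_t}{18L^2}.$$

*Proof:* For one BS, minimize $\operatorname{tr}(H-H')\Psi(H-H')^\dagger$ subject to $H'H'^\dagger\preceq(\delta/t)I$. This problem is convex and strictly feasible, so it has no duality gap.

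Let $\Omega\succeq0$ be a multiplier. Work in the eigenbases of $\Omega$ and $\Psi$, with eigenvalues $w_a$ and $\psi_b$. Minimizing entry by entry, the dual function is at most
$$\sum_{a,b}|H_{ab}|^2\min\{w_a,\psi_b\}-\frac\delta t\operatorname{tr}\Omega=\int_0^\infty\operatorname{tr}\Omega_u\big(H\Psi_uH^\dagger-\delta/t\big)\,du .$$
Here $\Omega_u$ and $\Psi_u$ are the spectral projectors onto $(u,\infty)$. The integral is at most $\int_0^t\operatorname{tr}(H\Psi_uH^\dagger-\delta/t)^+du$. Sum over the BSs with weights $\omega_i$ and apply (12). ∎

### B. The auxiliary receivers

Let $t_*$ be the largest scale with $n_t>0$, and put $\gamma=\max_ttn_t$. Call BS$_i$ low if $\bar\omega_i\le t_*$, and high otherwise. If every $n_t$ vanishes, put $t_*=\gamma=0$. Then all BSs are high, and we use $\Theta_s=I$, $F=0$ and the silent mode.

Otherwise put $t_0=t_*/D$. There are at most $L$ scales in $[t_0,t_*]$. Let $\Pi_{t_0}=I$. For the other scales in this range, let $\Pi_t$ project onto $\sum_{t'\ge t}\mathcal A_{t'}$. These projectors decrease with $t$. Since $n_{t'}\le\gamma/t'$ and $t_0d\le t_*\le\gamma$, they satisfy $t\operatorname{tr}\Pi_t\le2\gamma$.

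Apply Lemma 2 with
$$Q=8L\sum_{t_0\le t\le t_*}t\,\Pi_t,\qquad\operatorname{tr}Q\le16L^2\gamma .$$
For $0<s\le t_*$ define
$$q(s)=\max\{\bar s,t_0\},\qquad Q_s=8L\,q(s)\,\Pi_{q(s)}\preceq Q,\qquad\Theta_s=(I+Q_s^{1/2}J_sQ_s^{1/2})^{-1}.$$
For $s>t_*$ let $\Theta_s=I$. The integrand of Upper Bound 3 is $\varphi(Q_sJ_s)\le\varphi(QJ_s)$ for $s\le t_*$, and zero beyond.

Write $\Theta_s=\Theta_s^a+(I-\Pi_{q(s)})$ and $\Sigma^a(\omega)=\int_0^\omega\Theta_s^a\,ds$. The matrix $8Lq(s)\Theta_s^a$ is the Gaussian posterior covariance for the prior $Q_s$ and precision $J_s$. It is therefore at most $\Gamma_s$.

Now $\Gamma_s$ is nondecreasing, $1/q(s)$ is nonincreasing, and $\int_0^{t_*}ds/q(s)\le L$. Chebyshev's integral inequality gives the first bound below, for $\omega\le t_*$. The second follows from $\Theta^a_s\preceq\Pi_{q(s)}$.
$$8\omega\,\Sigma^a(\omega)\preceq\int_0^\omega\Gamma_s\,ds,\qquad\operatorname{tr}\Sigma^a(t_*)\le2L\gamma .\tag{13}$$

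### C. Low base stations

Let $t=q(\omega_i)$ and $\Pi^\perp=I-\Pi_t$. Since $\Sigma_i\preceq\Sigma^a(\omega_i)+t\Pi^\perp$, we may replace $V^{(i)}$ by $V=X+W_a+W_b$. The two noises are independent, with covariances $\Sigma^a(\omega_i)$ and $t\Pi^\perp$. Put
$$R_t=\Pi^\perp\big(\tfrac1n\mathbb EXX^\dagger+\Sigma^a(t_*)\big)\Pi^\perp,\qquad\Psi=tR_t(tI+R_t)^{-1}.$$
The estimate $t(tI+R_t)^{-1}\Pi^\perp V$ of $W_b$ has average error covariance at most $\Psi$. Also $\operatorname{tr}\Psi\le P+2L\gamma$.

If $t>t_0$, then $t=\bar\omega_i$, and we split $H_i$ by Lemma 3. If $t=t_0$, then $W_b=0$, $\Psi=0$, and no splitting is needed.

Let $G=H_i\Sigma^a(\omega_i)H_i^\dagger$, and let $\Pi_G$ be its spectral projector onto $(\theta_i/4,\infty)$. Apply Upper Bound 1(b) with
$$W_1=(I-\Pi_G)H_iW_a+H_i'W_b,\qquad W_2=\Pi_GH_iW_a+H_i''W_b .$$
The covariance of $W_1$ has norm at most $\theta_i/4+\delta_i\le\theta_i/2$, as required. We obtain
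$$\tfrac{\omega_i}nI(X;M_i|V)-\lambda_iA_i\le4\omega_i\operatorname{tr}\Pi_GG+4\omega_i\operatorname{tr}H_i''\Psi H_i''^\dagger .$$
The first term is at most $\operatorname{tr}(8\omega_iG-\kappa_i)^+$, and hence at most $\operatorname{tr}\Xi_i^+$ by (13). By Lemma 3, the second terms sum over all low BSs to at most
$$4L\cdot\frac{P+3L\gamma}{18L^2}\le\frac P4+\frac{2\gamma}3 .$$

### D. High base stations

Every scale $t\ge2t_*$ has $n_t=0$. Applying (12) at $t=\bar\omega_i$, with $\Pi$ along a top right singular vector of $H_i$, gives $\bar\omega_is_i\le\frac18$.

Replace $V^{(i)}$ by $V_{\bar\omega_i}$. Let $u_i$ be the smallest scale that is at least $\max\{2t_*,D\theta_i/s_i\}$, capped at $\bar\omega_i$. Then
$$I(X;M_i|V_{\bar\omega_i})\le I(V_{u_i};Y_i|V_{\bar\omega_i})+I(X;M_i|V_{u_i}).\tag{14}$$

*First term.* It vanishes if $u_i=\bar\omega_i$. Otherwise, by Upper Bound 2, it is at most $n\sum_t\operatorname{tr}H_i[E(t)-E(t/2)]H_i^\dagger$, summed over the scales $t\in[u_i,\bar\omega_i]$.

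The BSs that appear at a given $t$ have $\delta_i/t\le s_i/(32D)$. For them, (12) with $\Pi=I$ gives $\sum\omega_is_i\le d$. Then (12) with rank-one projectors gives
$$\Big\|\sum\omega_iH_i^\dagger H_i\Big\|\le\frac1{18L^2}+\frac d{32D}\le\frac14 .$$
So the first terms of (14), weighted by $\omega_i/n$, sum to at most $P/4$.

*Second term.* Write $u=u_i$. Put $u'=0$ if $u=2t_*$, and $u'=u/(8D)$ otherwise. In the latter case $u<2D\theta_i/s_i$, so in both cases $u's_i\le\theta_i/4$.

Split $H_i$ by Lemma 3 at scale $u$, with $\Psi=E(u)-E(u'/2)$. Take $W_1=H_i'W_u$ and $W_2=H_i''W_u$ in Upper Bound 1(b). Given $V_u$, the variable $T$ is equivalent to $H_i''X+Z''$. We have
$$I(X;M_i|V_u)\le I(X;M_i|V_{u'})+I(X;M_i|V_u,T)+I(V_{u'};T|V_u).$$
Apply parts (a) and (b) of Upper Bound 1 with $\theta=\theta_i/2$. Each of the first two terms is at most $n\lambda_iA_i/(2\omega_i)$.

Since $u\|H_i\|^2\le\frac18$ and $u\|H_i'\|^2\le\frac1{32}$, we have $2u\|H_i''\|^2\le1$. So Upper Bound 2, applied to $\sqrt2H_i''$, bounds the third term by $2n\operatorname{tr}H_i''\Psi H_i''^\dagger$. Summed over the scales $u$, the traces of $\Psi$ total at most $(1+\log_216D)P=LP$. By Lemma 3, the weighted third terms total at most $P/4$.

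Combining subsections B–D with Upper Bound 3 and Lemma 2 gives
$$\mathcal L\le F+2P+\tfrac23\gamma .\tag{15}$$

### E. Paying for the burst

Choose $t$ with $tn_t=\gamma$. Let $Q'$ be $\Lambda t$ times the projector onto $\mathcal A_t$. Then $\operatorname{tr}Q'=\Lambda\gamma$ and $\sum\kappa_i\operatorname{tr}B_i^t\le\gamma$.

Let $J_s'$ be $J_{\mathcal G_s}$ evaluated at $B^t$. Put $G_s=Q'^{1/2}J_s'Q'^{1/2}$ and $\hat G=\int G_s\,ds$. The matrix $\hat G$ has $n_t$ eigenvalues above $t$. The function $G_s$ is nonincreasing, and constant on $(0,t/2]$, so $G_s\preceq2\hat G/t$. Therefore
$$\int\operatorname{tr}G_s(I+G_s)^{-1}ds\ge\operatorname{tr}\hat G(I+2\hat G/t)^{-1}\ge\gamma/3 .$$

Take $b=e^5$, $\tilde Q=4b(Q+Q')$ and $\tilde B=(B^*+B^t)/4$. Let $x_j$ and $y_j$ be the ordered eigenvalues of $QJ_s$ and $G_s$. The corresponding eigenvalue for $(\tilde Q,\tilde B)$ is at least $b\max\{x_j,y_j\}$. Moreover
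$$\frac{1+b\max\{x,y\}}{1+x}\ge\frac{1+by}{1+y}\ge b^{\,y/(1+y)},$$
where the last step is the weighted AM-GM inequality. With (6),
$$\mathcal L_G(\tilde Q,\tilde B)\ge F+\tfrac53\gamma-\tfrac34\gamma .$$
By (15), $\mathcal L-2P\le\mathcal L_G-\gamma/4$. Finally $\operatorname{tr}\tilde Q\le464e^5L^2\gamma$, so $\gamma/4\ge2\operatorname{tr}\tilde Q/(10^6L^2)$. ∎

## Appendix D: Proof of Theorem 4

Fix a code and put $R_k=\frac1nI(X_k;M_{1:N})$. By Fano's inequality it suffices to treat these rates. Replace $C_i$ by the finite number $\frac1nH(M_i)\le C_i$, and discard the BSs for which it is zero.

Call a mixture *admissible* if $\mathbb E\,a(B_i)\le\epsilon C_i$ and $\mathbb E\operatorname{tr}Q_k\le60dK^2P_k/\epsilon$. Define
$$\Delta(\mathcal T,\mathcal G)=\mathbb E\log\det(I+Q_{\mathcal T}J_{\mathcal G})+C(\mathcal G^c)-R(\mathcal T).$$
If an admissible mixture has $\Delta\ge0$ everywhere, then $(1-\epsilon)R$ satisfies (8). Since the region is closed, arbitrarily small errors are allowed, and we suppress them as in Lemma 1.

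*One set of users.* Fix $\mathcal T$, and let $\hat r_i=\frac1nI(X_{\mathcal T};M_i|M_{1:i-1},X_{\mathcal T^c})$. As in (4), $\hat r_i+A_i\le C_i$. Independence of the users gives $\sum_i\hat r_i\ge R(\mathcal T)$. We claim that some mixture, in which only the users in $\mathcal T$ transmit, has
$$\mathbb E\rho_i\ge\hat r_i,\qquad\mathbb E\,a(B_i)\le\hat r_i+A_i,\qquad\mathbb E\operatorname{tr}Q_k\le60dP_k .$$

Repeat the separation argument of Lemma 1, now with a price $\mu_k>0$ for each user. The coefficient of $\hat r_i$ is $\omega_i-\lambda_i$, so the BSs with $\lambda_i\ge\omega_i$ can be discarded. For the rest, this coefficient is at most $\omega_i$, and $\min\{\omega_i,\lambda_i\}=\lambda_i$.

Rescale each user's input, and inversely its channel, so that all prices equal $3/2$. Apply Theorem 2 conditionally on each value of $X_{\mathcal T^c}$, and average. Undoing the scaling turns $pI$ into a covariance of the permitted form. This proves the claim.

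By submodularity, this mixture has
$$\mathbb E\log\det(I+Q_{\mathcal T}J_{\mathcal G})\ge\hat r(\mathcal G)\ge R(\mathcal T)-C(\mathcal G^c)\quad\text{for all }\mathcal G.$$

*At most $K$ sets.* Draw their mixtures $(Q^{\mathcal T},B^{\mathcal T})$ independently, and put
$$Q=\frac K\epsilon\sum_{\mathcal T}Q^{\mathcal T},\qquad B=\frac\epsilon K\sum_{\mathcal T}B^{\mathcal T}.$$
The result is admissible, because $a$ is convex and $a(0)=0$. By monotonicity, $\Delta(\mathcal T,\cdot)\ge0$ for each of these sets.

*All sets.* Suppose that admissible mixtures cannot make all values of $\Delta$ nonnegative. By separation, there is a distribution on pairs $(\mathcal T,\mathcal G)$ under which the mean of $\Delta$ is at most $-\delta<0$ for every admissible mixture.

The function $\Delta$ is submodular in the cut $\mathcal T\cup\mathcal G^c$, as observed for such cut functions in [20]. Indeed, with the $U_i$ of Appendix A, the log-determinant equals $h(U_{\mathcal G},X_{\mathcal T^c})$ minus modular terms. Singular $Q$ follows by continuity.

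Among random sets with given inclusion probabilities, the chain of level sets of those probabilities minimizes the mean of every submodular function [21]. So the distribution may be taken on a chain. A chain contains at most $K$ distinct nonempty sets $\mathcal T$, and $\Delta(\emptyset,\cdot)\ge0$. This contradicts the previous step. ∎

## References

[1] A. del Coso and S. Simoens, "Distributed compression for the uplink of a backhaul-constrained coordinated cellular network," arXiv:0802.0776.

[2] A. Sanderovich, S. Shamai, Y. Steinberg and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

[3] I. Estella Aguerri, A. Zaidi, G. Caire and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," arXiv:1710.09275.

[4] Y. Zhou, Y. Xu, W. Yu and J. Chen, "On optimal fronthaul compression and decoding strategies for uplink cloud radio access networks," arXiv:1608.05768.

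[5] S. Ganguly, S.-E. Hong and Y.-H. Kim, "On the capacity regions of cloud radio access networks with limited orthogonal fronthaul," arXiv:1912.04483.

[6] S. Kannan and P. Viswanath, "Capacity of multiple unicast in wireless networks: A polymatroidal approach," arXiv:1111.4768.

[7] X. Wu, L. P. Barnes and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, 2019.

[8] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[9] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[10] X. Wu, A. Özgür, M. Peleg and S. Shamai, "New upper bounds on the capacity of primitive diamond relay channels," *IEEE Inf. Theory Workshop*, 2019.

[11] D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

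[12] U. Niesen and S. Diggavi, "The approximate capacity of the Gaussian N-relay diamond network," arXiv:1008.3813.

[13] S.-H. Lee and S.-Y. Chung, "Noisy network coding with partial DF," arXiv:1505.05435.

[14] A. El Gamal, M. Mohseni and S. Zahedi, "Bounds on capacity and minimum energy-per-bit for AWGN relay channels," *IEEE Trans. Inf. Theory*, 2006.

[15] P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, 1974.

[16] H. Weingarten, Y. Steinberg and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, 2006.

[17] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, 1982.

[18] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[19] E. H. Lieb, "Proof of an entropy conjecture of Wehrl," *Comm. Math. Phys.*, 1978.

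[20] F. Parvaresh and R. Etkin, "Efficient capacity computation and power optimization for relay networks," *IEEE Trans. Inf. Theory*, 2014.

[21] L. Lovász, "Submodular functions and convexity," in *Mathematical Programming: The State of the Art*, Springer, 1983.
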